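# A Short Proof of the Exact Approximation Ratio of $k$-means++

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reddy (2026) determined the worst-case expected approximation ratio $R_k$ of $k$-means++ seeding. It equals $2H_{k-1}+2$ for $k\ge19$, and it is the maximum of an explicit rational function for $2\le k\le18$. His proof treats several classes of clusters separately and relies on large families of computer-checked certificates. We give a short proof of the theorem for every $k$. One repair lemma and one scalar inequality reduce an arbitrary cluster, without loss, to a race between two sites. The only numerical work left is a table with sixteen rows and a few evaluations at $k=19$.

## 1 Introduction

For a finite set $X\subset\mathbb R^d$ and a set $C$ of centers, let $D(x,C)$ be the distance from $x$ to $C$, and let $\mathrm{cost}(X,C)=\sum_{x\in X}D(x,C)^2$. The $k$-means++ algorithm [AV07] takes a uniformly random point of $X$ as its first center. It then makes $k-1$ *draws*, each adding a point $x$ with probability proportional to $D(x,C)^2$.

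**The guarantee.** Let $R_k$ be the supremum of the expected final cost divided by the optimal cost $\mathrm{OPT}_k(X)$, over all dimensions and all sets $X$ with $\mathrm{OPT}_k(X)>0$. Arthur and Vassilvitskii showed that $R_k=\Theta(\log k)$. Reddy [Red26] found its exact value.

**This paper.** We reprove Reddy's theorem in full, without using any of his lemmas as a black box.

### 1.1 Model and main result

Write $H_j=\sum_{i\le j}1/i$ and $A_j=1+H_j$. For $z>0$ put
$$\pi_j(z)=\prod_{i=1}^j\frac{iz}{1+iz},\qquad K_j(z)=z-(z-1)\pi_j(z).$$
Then $K_0=1$. With $G_0=5$, we have the following recurrences, the second of which defines $G_j$:
$$(1+jz)K_j=z+jzK_{j-1},\qquad (1+jz)G_j=A_j+4K_j+jzG_{j-1}.\tag{1}$$
Let $J_k=\sup_{z>0}G_{k-2}(z)$.

**Theorem 1.1 (Exact ratio [Red26]).**
$$R_k=\begin{cases}2,&k=1,\\ J_k,&2\le k\le18,\\ 2H_{k-1}+2,&k\ge19.\end{cases}$$
In particular, $R_k=\max\{J_k,\,2H_{k-1}+2\}$ for all $k\ge2$.

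### 1.2 The central idea: every cluster is a mixture of two-site races

Scale an optimal cluster to have centroid $0$ and mean squared norm $1$. A center at $y$ leaves it with cost at most $1+\|y\|^2$. A point outside the unit ball therefore leaves an excess over $2$, and a later hit inside the ball removes that excess. We treat the whole inside as one site, and give each point outside the ball a separate account.

Other centers may slow the repair by lowering the sampling rate of the inside. Lemma 5.2 shows that the excess still costs no more than in the ideal two-site race, whose value is $K_j$. Lemma 6.1 then shows that the bias toward a point outside the ball is no worse than for two sites, except in one case that a crude bound settles. Both lemmas hold for every cluster and every $k$. What remains is an induction on functions of one variable.

### 1.3 Relation to earlier work

The charging scheme of Section 3 goes back to Dasgupta [Das13] and to Makarychev, Reddy and Shan [MRS20]. Kaplan and Naori [KN26] proved $R_k\le\frac{3+\sqrt5}2(1+H_{k-1})$ by a different method, and also obtained $R_2=5$.

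Much of our framework comes from [Red26]:

- the extremal inputs and the reduction to one cluster;
- moment bounds for the price, and the splicing of $K_j$ near zero;
- the pairing of points inside and outside the unit ball, and Lemma 5.1, a shortened form of his delayed bound;
- the survival estimate in Lemma 5.3(b);
- the tangent-line invariant that couples a run with a copy holding one more center;
- Lemma 4.1(b) and the convexity arguments in Lemmas 7.1 and 7.2.

The new ingredients are Lemmas 5.2 and 6.1, the normalization of an account by its current excess, and the single invariant of Section 7. They replace the Euclidean reset, the split into high-mean and low-mean clusters, the satellite decomposition, the opening analyses at ranks $1$–$17$, and the reservoir kernel. All the polynomial certificates of [Red26] disappear with these.

### 1.4 How to read this paper

Section 2 proves the lower bounds. Sections 3–6 reduce the upper bound to scalar inequalities, which Sections 7 and 8 prove. We quote three results:

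- If $y$ is drawn from a cluster $P$ with probability proportional to $D(y,C)^2$, then $\mathbb E\,\mathrm{cost}(P,C\cup\{y\})\le5\,\mathrm{OPT}_1(P)$ [MRS20, Lemma 4.1].
- Marginals of log-concave functions are log-concave [Pré73].
- A log-concave density on $[0,\infty)$ has second moment at most twice its squared mean [KPB61].

**Verification.** The columns $p_j$ and $\Lambda_j$ of Table 1 locate the maximum of the explicit function $G_j$. They reproduce the values in [Red26, Table 1], and Section 7 explains how to recompute them. The other numbers were evaluated by hand from the displayed formulas. The present proof has not been machine-checked.

## 2 The two extremal inputs

Repeated points are allowed in this section. When the optimum is positive, both the optimum and the expected cost are continuous in the positions of the points, so a small perturbation makes the points distinct.

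**Proposition 2.1.** For $k\ge2$, $R_k\ge\max\{J_k,2A_{k-1}\}$.

*Proof. The hub.* Take orthonormal vectors $e_0,\dots,e_{k-2}$ and a number $z>0$. Place $M$ points at $0$, a core of $N$ points at $e_0$, an outlier at $2e_0$, and one coupon at each $\sqrt{Nz}\,e_i$ with $i\ge1$. Then $0<\mathrm{OPT}_k\le1$. As $M\to\infty$, the first center is $0$ with probability tending to $1$. Suppose that $i$ coupons remain unhit, and consider the expected final cost.

If the core is hit, the outlier is not, and $i$ draws remain, it is $a_i=(Nz+iNz\,a_{i-1})/(1+iNz)$ with $a_0=1$. This tends to $A_i$ as $N\to\infty$. If the outlier is hit, the core is not, and $i$ draws remain, it is $NK_i(z)$ by (1). If neither is hit and $i+1$ draws remain, it is
$$g_i=\frac{Na_i+4NK_i(z)+iNz\,g_{i-1}}{N+4+iNz},$$
which tends to $G_i(z)$. Hence $R_k\ge J_k$.

*The reservoir.* Take the $N$ vertices of a centered regular simplex with $\mathrm{OPT}_1=1$. Add $k-1$ points in new orthogonal directions, each at squared distance $q$ from every vertex. Then $0<\mathrm{OPT}_k\le1$. With probability $N/(N+k-1)$ the first center is a vertex, and the simplex then costs $2$.

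While $i$ far points remain unhit, the next draw is the first return to the simplex with probability $2/(2+iq)$, given no earlier return. Any return forces a final cost of at least $q$. Letting $q\to\infty$ and then $N\to\infty$ gives $R_k\ge2+2H_{k-1}$. ∎

## 3 From the whole input to one cluster

Fix an input with $\mathrm{OPT}_k>0$ and an optimal partition into $k$ clusters. Since $|X|>k$, the total cost stays positive while there are at most $k$ centers. A cluster is *uncovered* if it contains no center. Call a function of $\ell\ge0$ *admissible* if it is nondecreasing and is a concave function of $\ell^3$.

**Lemma 3.1 (Prices).** Let $\ell$ be the mean cost of the uncovered members of a fixed family of clusters, or $0$ if there are none. Let $\ell'$ be its value after one draw. If the draw misses these members, then $\ell'\le\ell$. Conditionally on hitting one of them, $\mathbb Ef(\ell')\le f(\ell)$ for every admissible $f$.

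*Proof.* Costs never increase, which gives the first claim. Let the $n$ uncovered members have cost shares $t_1,\dots,t_n$. The case $n=1$ is trivial. Otherwise, by Jensen's inequality, it suffices to show $\sum_it_i(1-t_i)^3\le(1-1/n)^3$.

For $n=2$ the sum is $t_1t_2(1-2t_1t_2)\le\frac18$. For $n\ge3$, the function $t(1-t)^3$ is concave on $[0,\frac12]$ and convex on $[\frac12,1]$. Its tangent at $1/n$ takes the value $(1-1/n)^3(1-3/n)\ge0$ at $t=1$. The tangent therefore dominates it on $[0,1]$, and summing gives the claim. ∎

Fix a cluster $P$ with $\mathrm{OPT}_1(P)>0$. Translate and scale so that $P$ has centroid $0$ and mean squared norm $1$. Let $\mu$ give mass $1/|P|$ to every point of $X$. Integrals are with respect to $\mu$, so they measure cost in units of $\mathrm{OPT}_1(P)$. For a center set $C$, put $q(x)=D(x,C)^2$ and
$$u=\int_Pq,\qquad e=u-2,\qquad T=\int_{X\setminus P}q .$$
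If $y\in C$, then $u\le1+\|y\|^2$.

Let $n$ be the number of uncovered clusters other than $P$. Their mean cost $\ell$ is the *price*, so $T\ge n\ell$. A draw in $X\setminus P$ is *external*. For a run of $r$ further draws from $C$, where $|C|+r\le k$, we define three expectations.

- $O_r(C)$, for $r\le n$, is the expected total paid when each hit in $P$ pays the price just before that draw.
- $Q_r(C)$, for $r\le n$, is $O_r(C)$ plus the expected final cost of $P$.
- $Z_r(C)$, for $r\le n+1$, is like $Q_r(C)$ with two changes. The first hit is free, and if $P$ is never hit, its final cost is replaced by $5$.

The quoted lemma of [MRS20] gives $Z_1\le5$.

Put $b(n,r)=H_n-H_{n-r}$. The expected payment at a draw is $u\ell/(u+T)\le u/n$, and each draw lowers $n$ by at most one. This gives the *persistence* bounds
$$O_r\le b(n,r)\,u,\qquad Q_r\le A_ru,\qquad Q_{r-1}\le H_ru\qquad(r\le n).\tag{2}$$
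The last holds for $r\ge1$ because $b(n,r-1)\le H_r-1$.

**Proposition 3.2 (Reduction).** Let $k\ge2$. If $Z_{k-1}\le\Lambda$ for every input, cluster and center set, then $R_k\le\max\{\Lambda,2A_{k-1}\}$.

*Proof.* The number of clusters left uncovered at the end equals the number of draws that hit an already covered cluster. By Lemma 3.1, the mean cost of all uncovered clusters is a supermartingale. Their expected final cost is therefore at most the expected sum of the prices just before those draws.

Charge each such price to the cluster that was hit, and charge each covered cluster its final cost. A singleton cluster pays nothing. The cluster of the first center pays $Q_{k-1}\le A_{k-1}u$, and $u$ has mean $2$ because that center is uniform in the cluster. Every other cluster pays at most $Z_{k-1}$. ∎

## 4 The race

Put $S_j=\sum_{i\le j}(1+iz)^{-1}$ and $\tilde S_j=\sum_{i\le j}(1+iz)^{-2}$. Also put
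$$\eta_j=A_j-K_j,\qquad D_j=H_j+\tfrac12\Bigl(H_j^2+\sum_{i\le j}i^{-2}\Bigr).$$
Differentiation, and induction on (1), give the following for $j\ge1$:
$$\begin{aligned}
j(K_j-K_{j-1})&=(1-\tfrac1z)\pi_j,\qquad K_j'=1-\pi_j-(1-\tfrac1z)\pi_jS_j,\\
K_j''&=-z^{-2}\pi_j\bigl(2S_j+(z-1)(S_j^2+\tilde S_j)\bigr),\\
G_j&=A_j+3z+(4-3z)\pi_j-4(z-1)\pi_jS_j,\\
j(G_j-G_{j-1})&=1-\pi_j+4(1-\tfrac1z)\pi_jS_j,\\
G_j'&=3(1-\pi_j-\pi_jS_j)-4(1-\tfrac1z)\pi_j(S_j^2+\tilde S_j).
\end{aligned}\tag{3}$$
On $[1,\infty)$ we thus have $K_j\ge K_{j-1}$ and $K_j'>K_{j-1}'$. There $K_j$ is strictly concave and increases from $1$ to $A_j$.

**Lemma 4.1.** Let $j\ge1$.

(a) The function $zK_j(z)$ is convex, and $z\eta_j(z)$ increases to $D_j$.

(b) $K_j'\le\eta_j^2/D_j$. Consequently, for $z\ge z_0>0$,
$$\eta_j(z)\ge\frac{D_j}{z+\beta_j(z_0)},\qquad\text{where }\beta_j(z_0)=\frac{D_j}{\eta_j(z_0)}-z_0 .\tag{4}$$

*Proof.* Let $Y$ be the maximum of $j$ independent standard exponential variables. Then $\pi_j=\mathbb Ee^{-Y/z}$, so $K_j=\mathbb E[e^{-Y/z}+\int_0^Ye^{-t/z}dt]$. Each function $ze^{-t/z}$ is convex, so $zK_j$ is convex. Moreover $z\eta_j(z)=\mathcal L(1/z)$, where
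$$\mathcal L(\theta)=\int_0^\infty e^{-\theta t}g(t)\,dt,\qquad g(t)=\mathbb E\bigl[(1+Y-t)\mathbf 1_{Y>t}\bigr].$$
Since $\mathcal L(0)=D_j$, this proves (a).

The density of $Y$ is log-concave, so $g$ is log-concave. The quoted moment inequality, applied to $e^{-\theta t}g(t)$, gives $\mathcal L\mathcal L''\le2\mathcal L'^2$. Hence $1/\mathcal L$ is convex. At $\theta=1/z$ we obtain
$$K_j'/\eta_j^2=1/\mathcal L-\theta(1/\mathcal L)'\le1/\mathcal L(0).$$
Integrating $(1/\eta_j)'\le1/D_j$ gives (4). ∎

We abbreviate $\beta_j=\beta_j(1)=D_j/H_j-1$.

External draws can end a run before any repair, so $K_j$ needs a floor. Let $\hat K_j$ be the least admissible majorant of $\max(1,K_j)$. Thus $\hat K_0=1$ and $\hat K_j\ge\hat K_{j-1}$.

**Lemma 4.2.** For $j\ge1$, $\hat K_j=K_j$ on $[\frac32,\infty)$. For all $z\ge0$,
$$\hat K_j(z)\le1+\frac{4j}{27(j+1)}z^3,\qquad (1+jz)\hat K_j\ge z+jz\hat K_{j-1}.$$

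*Proof.* For $w\ge1$, let $t_j^w$ be the affine function of $z^3$ tangent to $K_j$ at $w$. It dominates $K_j$ on $[1,\infty)$, while $K_j\le1$ on $[0,1]$. By (3),
$$t_j^w(0)-1=\tfrac13(1-\pi_j)\bigl(2w-3+(w-1)\rho_j\bigr),\qquad\rho_j=\frac{S_j}{1/\pi_j-1},$$
with all functions evaluated at $w$. By concavity $t_j^w(0)$ increases with $w$, and it equals $1$ at some $w_j\in(1,\frac32]$. Hence $\hat K_j(z)=t_j^w(z)$ for $w=\max(z,w_j)$. This proves the first claim.

Fix this $w$. The ratio of the $i$th increments of the numerator and denominator of $\rho_j$ is $\pi_i$, which decreases in $i$. So $\rho_j$ decreases in $j$. It follows that $t_{j-1}^w(0)\ge1$ and $t_{j-1}^w\ge\hat K_{j-1}$, where $t_0^w=1$. The polynomial $(1+jz)t_j^w-jz\,t_{j-1}^w-z$ is convex on $[0,\infty)$, because $K_j'(w)\ge K_{j-1}'(w)\ge0$. By (1) it has a double zero at $w$, so it is nonnegative. This proves the last inequality.

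For the cubic bound, write $K_j-1=(z-1)(1-\pi_j)$. Then use $z-1\le4z^3/27$, and $\pi_j\ge1/(j+1)$ for $z\ge1$. ∎

## 5 Repairing a covered cluster

For $y\in P$, define the deficit $h(y)=(1-\|y\|^2)_+$ and the excess $\delta(y)=(\|y\|^2-1)_+$. They have the same mean $B$. If $B=0$, every hit leaves cost at most $2$. Then (2) and induction give $Z_{j+1}\le\max(5,2A_j)$, which is below the bounds we shall prove. We therefore assume $B>0$.

Call $y$ *outer* if $\delta(y)>0$. Put
$$c=\int_Phq,\qquad N=u-c=\int_P(1-h)q,\qquad M(y)=\int_Ph(y')\|y-y'\|^2\,d\mu(y').$$
We think of $c$ as the rate of repair. Both $u$ and $N$ can only decrease when centers are added.

Since $\sqrt q$ is $1$-Lipschitz, Minkowski's inequality in $L^2(h\mu)$ gives
$$Bq(y)\le\bigl(\sqrt c+\sqrt{M(y)}\bigr)^2.\tag{5}$$
If an outer point $y$ is a center, then $q(y')\le\|y-y'\|^2$, so
$$c\le M(y),\qquad N\le2+\delta(y)-M(y).\tag{6}$$

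**Lemma 5.1 (Payments after a hit).** For $r\le n$ and $b=b(n,r)$,
$$\int_Pq(y)\,O_r(C\cup\{y\})\,d\mu(y)\le2bu+2\ell .$$

*Proof.* We prove the lemma by induction on $r$, together with the following claim. If $C$ contains an outer point $y$, with $\delta=\delta(y)$ and $M=M(y)$, then
$$O_r(C)\le2b+\Phi,\qquad\Phi=\delta\min_{0\le t\le1}\bigl[bt^2+2(1-t)^2\ell/M\bigr].\tag{7}$$
Both statements are trivial for $r=0$.

Let $r\ge1$ and fix the minimizing $t$, for which $M\Phi=2\delta(1-t)\ell$. Draws in other uncovered clusters have total rate $n\ell$. They lower $b$ by $1/n$ and do not raise the mean price. No other draw raises $b$ or $\ell$. Write $O'$ for the value of $O_{r-1}$ after a hit in $P$. By induction it suffices to show
$$u\ell+\int_Pq\,(O'-2b-\Phi)\le(2+\delta t^2)\ell .$$

If $\Phi\ge\ell$, the lemma for $r-1$ bounds the left side by $2\ell$. Suppose $\Phi\le\ell$. Induction and (2) give $O'\le2b+(1-h)\Phi$. By (6), the left side is at most
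$$u\ell-c\Phi\le(2+\delta)\ell-M\Phi=\bigl(2+\delta(2t-1)\bigr)\ell\le(2+\delta t^2)\ell .$$
This proves (7).

Now consider the lemma for $r$. For an outer point $y$, apply (7) to $C\cup\{y\}$, choose $t=\sqrt c/(\sqrt c+\sqrt{M(y)})$, and use (5). This gives
$$q(y)\bigl(O_r(C\cup\{y\})-2b\bigr)\le\frac{\delta(y)}B(bc+2\ell).$$
For every other $y$, (2) bounds the same expression by $-b\,h(y)q(y)$. On integration, the terms $bc$ cancel. ∎

The next lemma bounds the payments and the final cost together.

**Lemma 5.2 (Repair).** Let $e_0,c_0>0$. If $r\le n$, $e\le e_0$ and $N\le2+e_0-c_0$, then
$$Q_r\le2A_r+e_0\hat K_r(\ell/c_0).$$

*Proof.* The hypotheses persist along the run, so we may induct on $r$. The case $r=0$ is immediate, and the case $e\le0$ follows from (2). Put
$$\Phi=e_0\hat K_r(\ell/c_0),\qquad \sigma=r\ell\bigl(\Phi-e_0\hat K_{r-1}(\ell/c_0)\bigr).$$
Then $\Phi\ge e_0$, and Lemma 4.2 gives $\sigma\ge\max(0,\,e_0\ell-c_0\Phi)$.

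External draws have total rate at least $r\ell$. By induction and Lemma 3.1, their rate-weighted saving relative to $2A_r+\Phi$ is at least $2\ell+\sigma$. Write $Q'$ for the value of $Q_{r-1}$ after a hit in $P$. It suffices to show
$$E:=e\ell+\int_Pq\,(Q'-2A_r-\Phi)\le\sigma .$$

*Suppose $\Phi\le\ell$.* Induction and (2) give $Q'\le2A_r+(1-h)\Phi$, so $E\le e\ell-c\Phi$. The hypotheses give $e\le e_0-(c_0-c)_+$. Hence $E\le e_0\ell-c_0\Phi\le\sigma$.

*Suppose $\Phi\ge\ell$.* We bound the two parts of $Q'$ separately. By Lemma 5.1, the payments contribute at most $2(H_r-1)u+2\ell$ to $\int_PqQ'$. The final cost is at most $2h+(1-h)u$, so it contributes at most $2c+Nu$. With $\varphi=\Phi-\ell$ and $\kappa_0=e_0-c_0$, we get
$$E\le(N-2)e-4-u\varphi\le e(\kappa_0-\varphi).$$
If $\varphi\ge\kappa_0$, this is at most $0$. Otherwise it is at most
$$e_0(\kappa_0-\varphi)\le\kappa_0\Phi-e_0\varphi=e_0\ell-c_0\Phi\le\sigma .\qquad∎$$

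We also need bounds that do not involve $c$.

**Lemma 5.3 (Caps).** Let $1\le j\le n$ and $e>0$. Suppose $Z_j\le2A_j+\gamma$ with $0\le\gamma\le1$. Put $V=Q_j-2A_j$ and $L=T/j$.

(a) $V\le\gamma+\max(L,\,e+L/3)$. If $V\ge\frac32e$, then $V\le\gamma+L$.

(b) If $j\ge2$, then $V\le\gamma+\frac32L$. If $j=1$, then $V\le\gamma+\frac12(u+T)$.

*Proof.* Let $\Sigma=Q_j-Z_j$, so that $V\le\gamma+\Sigma$. This is the expectation of a variable equal to the price at the first hit in $P$, or to the final cost minus $5$ if there is no hit. Note that $\ell\le L$.

(a) Let $e'=(e-3)_+$. Put $f(t)=e'+4t^3/(27e'^2)$ for $t<\frac32e'$, and $f(t)=t$ otherwise. This function is admissible and dominates $\max(t,e')$, so Lemma 3.1 gives $\Sigma\le f(\ell)$. If $\ell\ge\frac32e'$, then $V\le\gamma+\ell$. Otherwise $V\le\gamma+e'+\ell/3<\frac32e$.

(b) By Lemma 3.1, the first payment has mean at most $\ell$. Consider a path of $j$ external draws that ends with cost $t$ in $P$. Its probability is at most $(T/(t+T))^j$ times its probability when every draw is forced to be external. The final cost therefore contributes at most
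$$\max_{t\ge0}\,t\Bigl(\frac T{t+T}\Bigr)^j=\Bigl(1-\frac1j\Bigr)^{j-1}L\le\frac L2\qquad(j\ge2).$$
For $j=1$ we have directly $\Sigma\le2uT/(u+T)\le\frac12(u+T)$. ∎

## 6 From one cluster to one point

Fix an outer point $y$, and write $\delta=\delta(y)$ and $M=M(y)$. We say that $C$ has *rank* $j$ if $j+1$ draws remain and $n\ge j$.

In this section, $q$ denotes the rates at $C$, and $s$ and $a$ denote the values of $u$ and $c$ at $C$. The symbols $u,e,c,N,T,\ell$, and the rates $w\le q$, refer to $C\cup\{y\}$. Thus $c\le a$ and $N\le s-a$. Put
$$V=\bigl(Q_j(C\cup\{y\})-2A_j\bigr)_+,\qquad\nu=V/e,\qquad W=(\sqrt a+\sqrt M)^2\,V/\delta,$$
with $\nu=0$ when $V=0$.

If $V>0$, then $e>0$ by (2). Then also $c>0$, since otherwise some point of the unit ball would be a center. Lemma 5.2, with $(e_0,c_0)=(e,c)$, gives
$$\nu\le\hat K_j(\ell/c)\le\hat K_j\bigl(T/(jc)\bigr).\tag{8}$$

Define the *account* of $y$ by $U_0=5$ and
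$$\Bigl(s+\int_{X\setminus P}q\Bigr)U_j(C)=A_j(2s-a)+W+\int_{X\setminus P}q(x)\,U_{j-1}(C\cup\{x\})\,d\mu(x).$$
A first hit at a point that is not outer leaves $Q_j\le A_j(2-h)$. By (5), a first hit at $y$ satisfies $q(y)V\le\delta W/B$. Induction therefore gives:

> $Z_{j+1}(C)$ is at most the average of the accounts $U_j(C)$ under the probability measure $\delta(y)\,d\mu(y)/B$.

We shall define constants $5=\Lambda_0\le\Lambda_1\le\cdots$ and nonincreasing functions $\Psi_j$ on $[0,A_j]$ such that
$$\Psi_0=5,\qquad\max(\Lambda_{j-1},2A_j)\le\Psi_j\le\Lambda_j,\qquad\gamma_j:=\Lambda_{j-1}-2A_j\in[0,1].$$
We then prove by induction on $j$ that every account satisfies
$$U_j(C)\le\Psi_j(\nu).\tag{9}$$
This gives $Z_{j+1}\le\Lambda_j$. In particular, Lemma 5.3 is available at rank $j$ with $\gamma=\gamma_j$.

Fix $j\ge1$ and assume (9) at rank $j-1$. Write $\Psi=\Psi_j(\nu)$, $\alpha=\Psi-A_j$ and $\Delta=\Psi-2A_j$. Inequality (9) is equivalent to
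$$W-\alpha a\le\Delta(s-a)+\int_{X\setminus P}q(x)\bigl(\Psi-U_{j-1}(C\cup\{x\})\bigr)\,d\mu(x).$$
Since $U_{j-1}\le\Lambda_{j-1}\le\Psi$, this is clear when $V=0$. So assume $V>0$. The right side is at least the *gain*
$$\mathcal G=\Delta N+\int_{X\setminus P}w(x)\bigl(\Psi-U_{j-1}(C\cup\{x\})\bigr)\,d\mu(x).$$

To bound the left side, define, for $0\le\nu<\alpha$,
$$\Gamma(\nu,\alpha)=\max_{\xi\ge1}\bigl[(1+\xi)^2\nu-\alpha\xi^2\bigr]=\begin{cases}4\nu-\alpha,&2\nu\le\alpha,\\ \alpha\nu/(\alpha-\nu),&2\nu\ge\alpha.\end{cases}$$
This function decreases in $\alpha$, and it never exceeds $\alpha\nu/(\alpha-\nu)$.

**Lemma 6.1 (Dichotomy).** At least one of the following holds.

(A) $W-\alpha a\le c\,\Gamma(\nu,\alpha)$.

(B) $W-\alpha a\le V$, and $N\ge2+\max(e/2,\,V/\alpha)$.

*Proof.* Let $\kappa=e-c=N-2$. By (6), $M\ge c$ and $\delta\ge M+\kappa\ge e>0$. Hence
$$W\le V\,\frac{(\sqrt a+\sqrt M)^2}{M+\kappa}.$$
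As a function of $M$, this fraction has derivative with the sign of $\kappa-\sqrt{aM}$. If $\kappa\le\sqrt{ac}$, we may therefore replace $M$ by $c$. This gives $W\le(\sqrt a+\sqrt c)^2\nu$, and (A) follows with $\xi=\sqrt{a/c}\ge1$.

Otherwise $\kappa>\sqrt{ac}\ge c$, so $\kappa>e/2$. By Cauchy–Schwarz the fraction is at most $1+a/\kappa$, so
$$W-\alpha a\le V+a(V/\kappa-\alpha).$$
If $V\le\alpha\kappa$, this is (B). If not, replace $a$ by the larger number $\kappa^2/c$. With $\xi=\kappa/c>1$, the right side becomes $c[(1+\xi)^2\nu-\alpha\xi^2]$, which gives (A). ∎

It now suffices to prove $\mathcal G\ge c\,\Gamma(\nu,\alpha)$ in case (A), and $\mathcal G\ge V$ in case (B). We have two lower bounds for the gain. The first is immediate:
$$\mathcal G\ge\Delta N+T(\Psi-\Lambda_{j-1}).\tag{10}$$
The second uses the fact that a large $\nu$ must stay large after an external draw.

**Lemma 6.2 (Coupling).** Let $\lambda$ be affine with slope $-v\le0$. Suppose $\Psi_{j-1}(t)\le\lambda(t)$ for $0\le t\le\hat K_{j-1}(T/((j-1)c))$; for $j=1$, take $\lambda=5$. Then
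$$\mathcal G\ge T\bigl(\Psi-\lambda(\nu-1/j)\bigr)+vc\nu+N\bigl(\Delta-v(H_j-\nu)\bigr).\tag{11}$$

*Proof.* For external $x$, let $\nu_x=(Q_{j-1}(C\cup\{x,y\})-2A_{j-1})_+/e$. Let $\bar\nu$ be the mean of $\nu_x$ under the weights $w(x)$.

Adding $x$ cannot increase $e$, and $\Psi_{j-1}$ is nonincreasing. So (9) gives $U_{j-1}(C\cup\{x\})\le\Psi_{j-1}(\nu_x)$. For $j\ge2$ the new price is at most $T/(j-1)$, so Lemma 5.2 places $\nu_x$ in the stated range. Hence $\mathcal G\ge\Delta N+T(\Psi-\lambda(\bar\nu))$.

Now expand $Q_j(C\cup\{y\})$ by its first draw. By (2), a hit in $P$ leaves at most $H_j(2+(1-h)e)$. Therefore
$$(u+T)(2A_j+e\nu)\le u\ell+H_j(2u+Ne)+T(2A_{j-1}+e\bar\nu).$$
Using $T\ge j\ell$ and $u=c+N$, this yields
$$(c+T)\nu\le\ell+N(H_j-\nu)+T\bar\nu .\tag{12}$$
Substituting this bound on $T\bar\nu$, with $\ell\le T/j$, proves (11). ∎

## 7 The hub regime, $2\le k\le18$

### 7.1 Tangent lines and the invariant

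Let $\bar p=2.73$. For $p\in[\frac{11}5,\bar p]$ and $j\ge1$, put
$$v_j(p)=-\frac{G_j'(p)}{K_j'(p)},\qquad L_j^p(t)=G_j(p)-v_j(p)\bigl(t-K_j(p)\bigr).$$
Set $L_0^p=5$ and $v_0=0$. A bar denotes evaluation at $\bar p$.

**Lemma 7.1.** Let $p\in[\frac{11}5,\bar p]$ and $j\ge1$.

(a) $v_1(p)>v_2(p)>\cdots$.

(b) On $[1,\infty)$, the function
$$\mathcal R(z)=jz\bigl[L_j^p(K_j(z))-L_{j-1}^p(K_{j-1}(z))\bigr]+L_j^p(K_j(z))-A_j-4K_j(z)$$
satisfies $\mathcal R(p)=\mathcal R'(p)=0$ and $\mathcal R''\ge-4K_j''>0$.

(c) $L_j^p(K_j(z))>G_j(z)$ for $z\ge1$ with $z\ne p$. Consequently $v_j(p)$ is strictly increasing in $p$.

*Proof.* (a) Put $\theta=1/p$. By (3),
$$r_i:=-\frac{G_i'-G_{i-1}'}{K_i'-K_{i-1}'}=\frac{(5-8\theta)S_i-4(1-\theta)(S_i^2+\tilde S_i)}{\theta+(1-\theta)S_i}.$$
We have $r_1=(5p-11)/(2p+2)\ge0$. For $i\ge2$, the increments of the numerator and denominator from $i-1$ to $i$ have ratio $(5p-8)/(p-1)-8S_i$. This ratio decreases in $i$ and increases in $p$. It is negative at $i=2$, $p=\bar p$. Hence $r_i$ decreases. Since $v_j$ is the average of $r_1,\dots,r_j$ with the positive weights $K_i'-K_{i-1}'$, it decreases too.

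(b) Let $d_j=L_j^p\circ K_j-G_j$, which has a double zero at $p$. By (1), $\mathcal R=(1+jz)d_j-jz\,d_{j-1}$. Also by (1), $\mathcal R$ is an affine function plus
$$-4K_j+j(v_{j-1}-v_j)\,zK_{j-1}.$$
The last term is convex by (a) and Lemma 4.1(a). For $j=1$ it is linear.

(c) Since $\mathcal R>0$ away from $p$, induction gives $d_j>0$ there. Adding this inequality for two prices $p\ne p'$, each evaluated at the other, gives $(v_j(p')-v_j(p))(K_j(p')-K_j(p))>0$. ∎

We have $v_1(\frac{11}5)=0$ and $\bar v_{16}=0.00012\ldots>0$. So for $1\le j\le16$, the function $v_j$ has a unique zero $p_j$, and $\frac{11}5=p_1<\dots<p_{16}<\bar p$. Define
$$\Lambda_j=G_j(p_j),\qquad\varepsilon_j=\frac{D_j}{9+9/j+\beta_j},\qquad F_j=\bar L_j(A_j-\varepsilon_j),$$
$$\Psi_j(t)=\max\Bigl\{F_j,\ \min_{p_j\le p\le\bar p}L_j^p(t)\Bigr\}.$$

By Lemma 7.1(c), the inner minimum has three pieces. It equals $\Lambda_j$ for $t\le K_j(p_j)$, then $G_j(z)$ at $t=K_j(z)$ for $p_j\le z\le\bar p$, and finally $\bar L_j(t)$ for $t\ge\bar K_j$. The floor $F_j$ ensures $\Psi_j\ge\Lambda_{j-1}$. It is active only for $t>A_j-\varepsilon_j$, and by (4),
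$$K_j(9+9/j)\le A_j-\varepsilon_j .\tag{13}$$

Two prices that bracket $p_j$ also bracket $\Lambda_j$. The values of $G_j$ bound it from below, and the crossing of the two tangent lines bounds it from above. Thus $\Lambda_j$ can be computed by bisection from (3).

### 7.2 The finite checks

For $1\le j\le16$, put $\omega_j=\bar L_j(A_j)-2A_j$ and
$$\tau_1=4D_j(1+\bar v_j)\bar K_j'-(A_j-\omega_j)^2 .$$
For $2\le j\le16$, put $\alpha_j=F_j-A_j$ and define
$$\phi_j(z)=j(F_j-F_{j-1})z-\bar v_{j-1}D_{j-1}+\alpha_j-\frac{\alpha_j^2(z+\beta_j)}{D_j+(\alpha_j-A_j)(z+\beta_j)},$$
$$\tilde v_j=\frac{\Lambda_{j-1}-F_{j-1}}{\bar\eta_{j-1}},\qquad\Theta_j=\min\{F_j-\tilde v_j\varepsilon_j,\ \bar G_j-\tilde v_j\bar\eta_j\},$$
$$\tau_2=\phi_j(9),\qquad\tau_3=\phi_j'(9),\qquad\tau_4=j(\Theta_j-F_{j-1})+\frac{\Theta_j-2A_j}{4.52}.$$
The function $\phi_j$ is convex. We need $\tau_1,\tau_2,\tau_3>0$ and $\tau_4>1$.

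| $j$ | $p_j$ | $\Lambda_j$ | $\bar G_j$ | $\bar K_j$ | $\bar v_j$ | $F_j$ | $\Theta_j$ | $\tau_1$ | $\tau_2$ | $\tau_3$ | $\tau_4$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
|1|2.200|5.7813|5.7655|1.464|.3552|5.612|–|1.37|–|–|–|
|2|2.278|6.3060|6.2877|1.660|.3309|6.083|6.013|1.50|2.1|.73|1.02|
|3|2.340|6.7020|6.6850|1.776|.2997|6.463|6.379|1.18|1.8|.77|1.04|
|4|2.392|7.0205|7.0057|1.856|.2680|6.782|6.693|.88|1.4|.74|1.03|
|5|2.437|7.2870|7.2748|1.916|.2376|7.059|6.970|.64|1.0|.69|1.02|
|6|2.477|7.5162|7.5064|1.963|.2090|7.303|7.217|.48|.7|.62|1.02|
|7|2.512|7.7175|7.7098|2.001|.1821|7.523|7.442|.37|.5|.55|1.02|
|8|2.545|7.8969|7.8910|2.033|.1569|7.722|7.648|.30|.4|.49|1.04|
|9|2.574|8.0587|8.0544|2.060|.1332|7.905|7.838|.26|.4|.44|1.08|
|10|2.601|8.2062|8.2032|2.084|.1110|8.075|8.015|.25|.4|.40|1.13|
|11|2.626|8.3417|8.3397|2.105|.0900|8.232|8.181|.25|.6|.36|1.19|
|12|2.649|8.4670|8.4657|2.123|.0701|8.380|8.337|.27|.7|.34|1.28|
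|13|2.671|8.5835|8.5829|2.140|.0513|8.518|8.484|.30|.9|.32|1.38|
|14|2.692|8.6925|8.6922|2.155|.0334|8.649|8.623|.33|1.1|.31|1.49|
|15|2.711|8.7948|8.7947|2.169|.0164|8.773|8.750|.37|1.3|.31|1.54|
|16|2.730|8.8912|8.8912|2.181|.0001|8.891|8.869|.41|1.6|.30|1.55|

**Table 1.** The $\tau$ columns are lower bounds, and the other entries are rounded. More precisely, $\Lambda_{16}<8.8912$.

Write $\bar\Delta_j=\bar G_j-2A_j$ and $\bar m_j=j(\bar G_j-\Lambda_{j-1})$. The table also gives the following comparisons.

- **(F1)** For $1\le j\le16$: $\Lambda_{j-1}<F_j<\bar G_j$, $\ \omega_j>0$, $\ 0\le\gamma_j\le1$, $\ \bar G_j>2A_{j+1}$, and $2\bar K_j\le\bar G_j-A_j\le\Lambda_j-A_j<4.52$.
- **(F2)** For $2\le j\le16$: $\bar\Delta_j\ge\bar v_{j-1}(H_j-1)$, and $\bar G_j-\bar G_{j-1}\ge0.9\,\bar v_{j-1}\ge\bar v_{j-1}(\varepsilon_{j-1}+1/j)$.
- **(F3)** For $2\le j\le16$: $\bar m_j\ge1$, $\ \bar\Delta_j\le2$, $\ \bar m_j+\bar\Delta_j/2\ge\frac32$, $\ \Theta_j>F_{j-1}$, and $2(\Theta_j-2A_j)\ge\gamma_j$.

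By (F1), the functions $\Psi_j$ meet the requirements of Section 6.

**Lemma 7.2 (The race at a fixed price).** Let $1\le j\le16$, $z\ge\frac32$ and $t=K_j(z)$. Let $p$ be the point of $[p_j,\bar p]$ nearest to $z$. Then
$$jz\bigl[L_j^p(t)-L_{j-1}^p(K_{j-1}(z))\bigr]\ge\Gamma\bigl(t,\,L_j^p(t)-A_j\bigr).$$

*Proof.* Put $\alpha(t)=L_j^p(t)-A_j$ and $\Pi(t)=\Gamma(t,\alpha(t))-4t+\alpha(t)$. The claim is $\mathcal R(z)\ge\Pi(t)$. For $z\le\bar p$, (F1) gives $2t\le\alpha(t)$. Then $\Pi=0$, and Lemma 7.1(b) applies.

For $z\ge\bar p$, Lemma 7.1(b) gives $\mathcal R'(z)\ge4\bar K_j'-4K_j'(z)$. It is therefore enough to prove $K_j'(z)(4+\Pi'(t))\le4\bar K_j'$. Where $\Pi=0$, this follows from concavity. Elsewhere, write $v=\bar v_j$ and $\eta=A_j-t$. The maximizer in $\Gamma$ is
$$\xi=\frac t{\omega_j+(1+v)\eta}\ge1,$$
so $\eta(1+(1+v)\xi)=A_j-\xi\omega_j\le A_j-\omega_j$. Moreover,
$$4+\Pi'(t)=(1+\xi)^2+v(\xi^2-1)\le\frac{(1+(1+v)\xi)^2}{1+v}.$$
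By Lemma 4.1(b), $K_j'(z)(4+\Pi'(t))\le(A_j-\omega_j)^2/((1+v)D_j)$. This is less than $4\bar K_j'$ because $\tau_1>0$. ∎

### 7.3 The inductive step in case (A)

Divide $\mathcal G,T,N,\ell$ by $c$, so that we may take $c=1$. We must show $\mathcal G\ge\Gamma(\nu,\alpha)$.

**Small values: $\nu<K_j(\frac32)$.** Here $\Psi=\Lambda_j$ and $\Gamma=4\nu-\alpha$. Put $z=T/j$ and $m=j(\Lambda_j-\Lambda_{j-1})$. By (10), it suffices to show $4\nu\le\alpha+mz+\Delta N$. By (8) and Lemma 4.2,
$$4\nu\le4+\frac{16j}{27(j+1)}\min(z,\tfrac32)^3 .$$

The cubic is convex, so we compare it with $\alpha+mz$ at the endpoints of an interval. Table 1 shows that it lies below this line:

- on $[0,\frac32]$ for $j\ge5$;
- on $[\frac13,\frac32]$ for $2\le j\le4$;
- on $[\frac13,\frac75]$ for $j=1$.

Larger $z$ only increase the right side. For $j=1$ and $z\ge\frac75$, use $4\nu\le4K_1(\frac32)=4.8<\alpha+\frac75m$.

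It remains to treat $j\le4$, $z<\frac13$ and $4\nu>\alpha$. Then $\alpha>3.78$ and $0.94<\nu<1.01$. Lemmas 5.2, 3.1 and 4.2 also give $\bar\nu<1.01$. So (12) yields
$$0.94\le\tfrac13+1.15N+\tfrac43\cdot0.07,$$
and hence $N>0.44$. Since $\Delta>0.85$, we get $\Delta N>0.37>4\nu-\alpha$.

**Setup for the remaining values.** Write $\nu=K_j(\zeta)$ with $\zeta\ge\frac32$. By (8), $T\ge j\zeta$.

We shall apply (11) with $v\le\bar v_{j-1}$, and its last term is then nonnegative. For $j=1$ this is clear. For $j\ge2$ and $\nu\le\bar K_j$ it follows from (F2). Beyond $\bar K_j$, the quantity $\Delta$ falls at rate at most $\bar v_j<\bar v_{j-1}$. Hence
$$\mathcal G\ge T\bigl(\Psi-\lambda(\nu-1/j)\bigr)+v\nu .\tag{14}$$
At $T=j\zeta$, by (1), the right side equals $j\zeta\bigl(\Psi-\lambda(K_{j-1}(\zeta))\bigr)$.

**Middle values: $\frac32\le\zeta\le\bar p$.** Here $\Psi\ge\bar G_j$ and $\Gamma=4\nu-\alpha\le\alpha<4.52$. If $T\ge9j$, then (10) gives $\mathcal G\ge9\bar m_j>4.52$.

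Otherwise, (13) shows that the floor at rank $j-1$ is inactive on the range in Lemma 6.2. We may thus take $\lambda=L_{j-1}^p$ with $p=\max(\zeta,p_j)$. By Lemma 7.2, the right side of (14) is at least $\Gamma$ at $T=j\zeta$.

Also $\Gamma>v\nu$. For $j\ge2$ this follows from $\nu\ge K_2(\frac32)=1.275$ and $v<0.36$. For $j=1$ it follows from $v=0$ and $\nu\ge1.2$. So the coefficient of $T$ in (14) is positive, and the bound holds for all $T\ge j\zeta$.

**Large values: $\zeta>\bar p$.** For $j=1$, the claim follows at once from (14) and Lemma 7.2. For $j\ge2$, put $v=\bar v_{j-1}$ and take
$$\lambda=\bar L_{j-1}+f(T),\qquad f(T)=v\bigl(\varepsilon_{j-1}-\eta_{j-1}(T/(j-1))\bigr)_+ .$$
This $\lambda$ dominates $\Psi_{j-1}$ on the range in Lemma 6.2. By Lemma 4.1(a), $Tf(T)$ has slope at most $v\varepsilon_{j-1}$. By Lemma 7.1(a) and (F2),
$$\Psi-\bar L_{j-1}(\nu-1/j)\ge\bar G_j-\bar G_{j-1}-v/j\ge v\varepsilon_{j-1}.$$
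The right side of (14) is therefore nondecreasing in $T$, and we may set $T=j\zeta$.

If $f(j\zeta)=0$, then Lemma 7.2 finishes the proof, since $\Psi\ge\bar L_j(\nu)$. Otherwise $\zeta>9$ by (13), and
$$\lambda(K_{j-1}(\zeta))=F_{j-1}+v\Bigl(\eta_{j-1}(\zeta)-\eta_{j-1}\bigl(\tfrac{j\zeta}{j-1}\bigr)\Bigr)\le F_{j-1}+\frac{vD_{j-1}}{j\zeta}$$
by Lemma 4.1(a). Hence $\mathcal G\ge j\zeta(F_j-F_{j-1})-vD_{j-1}$.

On the other hand, $\Gamma\le\alpha_j^2/(\alpha_j-\nu)-\alpha_j$, and (4) gives $\nu\le A_j-D_j/(\zeta+\beta_j)$. Thus $\mathcal G-\Gamma\ge\phi_j(\zeta)$. This is positive because $\phi_j$ is convex and $\tau_2,\tau_3>0$.

### 7.4 The inductive step in case (B)

We must show $\mathcal G\ge V$. Put $L=T/j$.

If $j=1$, then $\Psi>5.6$ and $N\ge1+u/2$. So (10) gives $\mathcal G\ge1.6+0.8u+0.6T$, which exceeds $V$ by Lemma 5.3(b).

Let $j\ge2$ and $\nu\le\bar K_j$. Then (10) gives $\mathcal G\ge\bar\Delta_j(2+e/2)+\bar m_jL$, and $\gamma_j\le\bar\Delta_j$. By Lemma 5.3(a), either $V\le\gamma_j+L$ or $V\le\gamma_j+e+L/3$. The first case is settled by $\bar m_j\ge1$. In the second, average with the bound of Lemma 5.3(b), giving the latter the weight $1-\bar\Delta_j/2$. This yields
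$$V\le\gamma_j+\tfrac12\bar\Delta_je+\bigl(\tfrac32-\tfrac12\bar\Delta_j\bigr)L\le\mathcal G,$$
where the last step uses (F3).

Finally, let $j\ge2$ and $\nu\ge\bar K_j$. Then $\nu>\frac32$, so $V\le\gamma_j+L$ by Lemma 5.3(a). Take
$$\lambda(t)=F_{j-1}+\tilde v_j(A_{j-1}-t).$$
This line is at least $\Lambda_{j-1}$ to the left of $\bar K_{j-1}$. To the right, $\Psi_{j-1}$ is convex and lies below the line at both ends. So $\lambda\ge\Psi_{j-1}$ throughout.

The minimum of $\Psi_j(t)-\tilde v_j(A_j-t)$ over $[\bar K_j,A_j]$ is $\Theta_j$. Hence (11) and $N\ge2+V/4.52$ give
$$\mathcal G\ge j(\Theta_j-F_{j-1})L+(\Theta_j-2A_j)\Bigl(2+\frac V{4.52}\Bigr).$$
Since $L\ge(V-\gamma_j)_+$, this is at least $V$ by (F3) and $\tau_4>1$.

This proves (9) for $j\le16$.

## 8 The reservoir regime, $k\ge19$

For $j\ge17$, let $\Psi_j$ be the constant $\Lambda_j=2A_{j+1}$. Then $\Delta=2/(j+1)$, $\alpha=A_j+\Delta$ and $0\le\gamma_j\le\Delta$. Put $m=j(\Lambda_j-\Lambda_{j-1})$. It exceeds $1.683$ for $j=17$, and it equals $2-\Delta$ for $j\ge18$. By (10),
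$$\mathcal G\ge\Delta N+mT/j .$$

In case (B), Lemma 5.3(b) gives $V\le\gamma_j+\frac32T/j\le\mathcal G$.

In case (A), take $c=1$ as before. If $\nu<K_j(\frac32)$, the endpoint comparison of Section 7.3 applies, because $\alpha\ge4$ and $\alpha+\frac32m\ge6$. Otherwise $\nu=K_j(\zeta)$ with $T\ge j\zeta$, and it suffices to show $\alpha\nu/(\alpha-\nu)\le m\zeta$. By (4), this follows from
$$\chi(\zeta+\beta)+m\beta\le\alpha,\qquad\chi(w)=\frac{\alpha^2w}{D_j+\Delta w}-mw,\tag{15}$$
where $\beta=\beta_j(z_0)$ for any $z_0\le\zeta$. The function $\chi$ is concave, and its maximum on $[0,\infty)$ is $(\alpha-\sqrt{mD_j})_+^2/\Delta$.

**Ranks $j\ge18$.** Take $z_0=1$. Since $2D_j\ge A_j^2$, we have
$$\sqrt{mD_j}\ge A_j\sqrt{1-\Delta/2}\ge A_j(1-0.26\Delta).$$
Therefore $\chi\le\Delta(1+0.26A_j)^2$. This bound decreases in $j$, and it is below $\frac12$ at $j=18$. Also
$$m\beta\le2\beta_j=H_j+\frac1{H_j}\sum_{i\le j}i^{-2}<A_j-\tfrac12 .$$
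Adding the two bounds proves (15).

**Rank $17$.** It suffices to take $m=1.683$. We have $\alpha=4.5506\ldots$ and $D_{17}=10.1487\ldots$, and $\chi$ increases on $[0,9]$. From $K_{17}(3)=2.3143$ and $K_{17}(4)=2.6729$, rounded to four decimals, we obtain:

| Range of $\zeta$ | $z_0$ | $\beta$ | Left side of (15) is below |
|---|---|---|---|
| $[1,3]$ | $1$ | $1.9506$ | $4.54$ |
| $[3,4]$ | $3$ | $1.7753$ | $4.36$ |
| $[4,\infty)$ | $4$ | $1.7447$ | $4.51$ |

Each bound is less than $\alpha$. This proves (9) for every $j$.

## 9 Proof of the main theorem

For $k=1$, a uniform center has expected cost exactly $2\,\mathrm{OPT}_1$, so $R_1=2$.

Let $k\ge2$. By (9), $Z_{k-1}\le\Lambda_{k-2}$. Propositions 2.1 and 3.2 then give
$$\max\{J_k,2A_{k-1}\}\le R_k\le\max\{\Lambda_{k-2},2A_{k-1}\}.$$

For $2\le k\le18$, the number $\Lambda_{k-2}$ is a value of $G_{k-2}$, so it is at most $J_k$. It also exceeds $2A_{k-1}$, by (F1) for $k\ge3$ and because $5>4$ for $k=2$. Hence $R_k=J_k$.

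For $k\ge19$ we have $\Lambda_{k-2}=2A_{k-1}$. Hence $R_k=2H_{k-1}+2$, and this is at least $J_k$. ∎
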